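\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{ntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\Kb}{\overline{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Gal}{Gal}

\title[Taylor coefficients of Anderson-Thakur series]{A short proof of the algebraic independence of Taylor coefficients of Anderson-Thakur series}
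\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Matsuzuki's theorem on the algebraic independence of the Taylor coefficients at $t=\theta$ of the series $\Omega$ and of certain Anderson-Thakur series. The expansions of these series at $t=0$ have algebraic coefficients, and we show that they have too many Galois conjugates to satisfy a relation. The only transcendence result used is the ABP criterion; neither $t$-motives nor algebraic groups appear. For $t$-motivic Carlitz multiple polylogarithms, the same proof gives a necessary and sufficient condition for independence, which corrects a hypothesis in the original statement.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $q$ be a power of a prime $p$, and put $A=\Fq[\theta]$ and $K=\Fq(\theta)$. To an \emph{index} $\bs=(s_1,\dots,s_r)\in\mathbb{Z}_{\geq1}^r$, Thakur \cite{Thakur} attached the multiple zeta value
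\[
\zeta_A(\bs)=\sum_{\substack{a_1,\dots,a_r\in A\text{ monic}\\ \deg a_1>\cdots>\deg a_r}}\frac{1}{a_1^{s_1}\cdots a_r^{s_r}}\in\Fq((1/\theta)).
\]
Up to a factor in $K^\times$, it is the value at $t=\theta$ of a power series $\zeta_A^{\mathrm{AT}}(\bs)$ constructed by Anderson and Thakur \cite{AT90,AT09}. Likewise, the inverse of the Carlitz period $\tilde\pi$ is the value of a series $\Omega$. The higher Taylor coefficients of $\zeta_A^{\mathrm{AT}}(\bs)$ enter the formulas of Chang, Green and Mishiba \cite{CGM} for logarithms of $t$-modules.

Chang and Yu \cite{CY} found all algebraic relations among $\tilde\pi$ and the zeta values of depth one, and Mishiba \cite{Mishiba} obtained independent families in higher depth. Maurischat \cite{Mau18} showed that the Taylor coefficients of $\Omega$ are algebraically independent. Matsuzuki \cite{Mat} then treated the coefficients of $\Omega$ and of Anderson-Thakur series together. He starts from the theorems of Chang-Yu and Maurischat, computes the Galois groups of a two-parameter family of prolonged pre-$t$-motives, and applies Papanikolas' theory \cite{Pap}. The same tools are used in \cite{HM} to include arithmetic gamma values.

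Our purpose is to derive Matsuzuki's theorem directly from the criterion of Anderson, Brownawell and Papanikolas \cite{ABP}, on which Papanikolas' theory also rests. None of the independence results just listed is assumed.

\subsection{The statement of the main result}
For a non-empty subset $I=\{i_1<\dots<i_d\}$ of $\{1,\dots,r\}$, put $\bs_I=(s_{i_1},\dots,s_{i_d})$, and write
\[
\Omega=\sum_{m\geq0}\alpha_m(t-\theta)^m,\qquad
\zeta_A^{\mathrm{AT}}(\bs_I)=\sum_{m\geq0}\beta_{I,m}(t-\theta)^m .
\]
The definitions of these series are recalled in Subsection \ref{ss:series}.

\begin{ntheorem}[Matsuzuki; Theorem \ref{main} (2) below]
Suppose that $s_1,\dots,s_r$ are distinct and that none of them is divisible by $p$ or by $q-1$. Then, for every $n\geq0$, the $(n+1)2^r$ elements
\[
\alpha_m,\ \beta_{I,m}\qquad(0\leq m\leq n,\ \emptyset\neq I\subset\{1,\dots,r\})
\]
are algebraically independent over $\Kb$.
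\end{ntheorem}

\begin{Remark}
In \cite[Theorem 5.18 (1)]{Mat}, the result is also stated for $t$-motivic Carlitz multiple polylogarithms with arguments in $\Kb[t]$, assuming that the values of depth one are non-zero. That assumption is too weak, as the example in Remark \ref{counter} shows. Theorem \ref{main} (1) replaces it by a necessary and sufficient condition, and so covers every case in which the original statement holds.
\end{Remark}

The idea is as follows. By the ABP criterion, it suffices to prove that the series and their hyperderivatives are independent as functions. An absolute Galois group acts on their coefficients at $t=0$, and this action commutes with hyperderivatives. After normalizing and ordering the series, we show that each of them, say $f$, can be moved to every element of a set $f+w\,\Fq[[t]]$ with $w\neq0$, while the earlier ones stay fixed. No polynomial relation among hyperderivatives holds on such a set. Thus the group theory never involves a hyperderivative, and there is no induction on $n$.

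\begin{Remark}
Several ingredients come from earlier work. Chang and Papanikolas \cite{CP} used the Galois action on coefficients to bound $t$-motivic Galois groups from below, and Maurischat \cite{MauThin} studied it for the Carlitz module and its prolongations. Closest to our method is the work of Maurischat and Namoijam \cite{MN}. They determine the Galois groups of all prolongations of a uniformizable abelian $t$-module, assuming that its Galois representation has open image, and they leave logarithms to future work. Lemma \ref{density} is an elementary case of their density theorem. In our situation the largeness of the image has to be proved. In depth one we follow the pattern of the Kummer theory of Bashmakov and Ribet (\cite{Ribet}; see \cite{Pink} for Drinfeld modules). The induction on depth goes back to \cite{Mishiba}, and our commutator is that of \cite[\S5.4]{Mat}, taken in a different group.
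\end{Remark}

\subsection{Outline of the paper}
Section \ref{s:ABP} fixes notation and states the ABP criterion. Section \ref{s:functions} reduces the problem to one about functions. The Galois action is studied in depth one in Section \ref{s:depthone}. In Section \ref{s:general} we pass to arbitrary depth and finish the proof.

\section{Difference equations and transcendence of values}\label{s:ABP}

Let $\Ci$ be the completion of an algebraic closure of $K_\infty=\Fq((1/\theta))$, with $|\theta|=q$, and let $\Kb$ be the algebraic closure of $K$ in $\Ci$. The Tate algebra $\TT\subset\Ci[[t]]$ consists of the series whose coefficients tend to $0$. It is complete for the norm $\|\sum a_it^i\|=\max|a_i|$. We put
\[
\cO=\Fq[[t]].
\]
The twists of $f=\sum a_it^i\in\Ci((t))$ are $f^{(m)}=\sum a_i^{q^m}t^i$ for $m\in\mathbb{Z}$. The solutions of $f^{(1)}=f$ in $\Ci[[t]]$ form the ring $\cO$, and those in $\TT$ form $\Fq[t]$.

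\begin{Theorem}[{\cite[Theorem 3.1.1 and Proposition 3.1.3]{ABP}}]\label{ABP}
Let $\Phi$ be a square matrix over $\Kb[t]$ whose determinant is a power of $t-\theta$, and let $\psi$ be a column vector over $\TT$ with $\psi^{(-1)}=\Phi\psi$. Then the entries of $\psi$ converge on all of $\Ci$. For every row vector $\rho$ over $\Kb$ with $\rho\,\psi(\theta)=0$, there is a row vector $P$ over $\Kb[t]$ with $P\psi=0$ and $P(\theta)=\rho$.
\end{Theorem}

\section{From Taylor coefficients to functions}\label{s:functions}

In this section we write down the difference equations of our series and apply Theorem \ref{ABP} to them.

\subsection{Carlitz multiple polylogarithms and Anderson-Thakur series}\label{ss:series}
Fix a $(q-1)$-th root of $-\theta$, and put
\[
\Omega=(-\theta)^{-\frac{q}{q-1}}\prod_{i\geq1}\Bigl(1-\frac{t}{\theta^{q^i}}\Bigr),\qquad \tilde\pi=\frac1{\Omega(\theta)}.
\]
Then $\|\Omega\|^{-1}=|\tilde\pi|=q^{q/(q-1)}$, and
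\begin{equation}\label{eqOmega}
\Omega=(t-\theta^q)\,\Omega^{(1)}.
\end{equation}

From now on we fix an index $(s_1,\dots,s_r)$ and polynomials $u_1,\dots,u_r\in\Kb[t]$ with $\|u_i\|<q^{s_iq/(q-1)}$. The letters $I$ and $J$ denote subsets of $\{1,\dots,r\}$. For $I=\{i_1<\dots<i_d\}$, the \emph{$t$-motivic Carlitz multiple polylogarithm} \cite{Chang} is
\[
\cL_I=\sum_{m_1>\dots>m_d\geq0}\ \prod_{\nu=1}^d
\frac{u_{i_\nu}^{(m_\nu)}}{\bigl((t-\theta^q)\cdots(t-\theta^{q^{m_\nu}})\bigr)^{s_{i_\nu}}}.
\]
It converges for $|t|<q^q$. We put $\operatorname{wt}(I)=\sum_{i\in I}s_i$ and work with
\[
L_I=\Omega^{\operatorname{wt}(I)}\cL_I=\sum_{m_1>\dots>m_d\geq0}\ \prod_{\nu=1}^d(\Omega^{s_{i_\nu}}u_{i_\nu})^{(m_\nu)},\qquad L_\emptyset=1.
\]
This sum converges in $\TT$ because $\|\Omega^{s_i}u_i\|<1$. Separating the terms with $m_d=0$ gives
\begin{equation}\label{eqL}
L_I=L_I^{(1)}+L_{I\setminus\{j\}}^{(1)}\,\Omega^{s_j}u_j\qquad(j=\max I).
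\end{equation}
We abbreviate $L_{\{i\}}$ and $\cL_{\{i\}}$ to $L_i$ and $\cL_i$.

For each $s\geq1$, Anderson and Thakur \cite{AT90,AT09} defined a polynomial $H_{s-1}\in A[t]$ with $\|H_{s-1}\|<q^{sq/(q-1)}$. The \emph{Anderson-Thakur series} $\zeta_A^{\mathrm{AT}}(\bs_I)$ is $\cL_I$ for the choice $u_i=H_{s_i-1}$. The only further property we need is their formula in depth one \cite[Theorem 3.8.3]{AT90}:
\begin{equation}\label{eqAT}
\zeta_A^{\mathrm{AT}}(s)|_{t=\theta}=\Gamma_s\,\zeta_A(s),
\end{equation}
where $\Gamma_s\in A\setminus\{0\}$ is a Carlitz factorial.

\subsection{Hyperderivatives}
The hyperderivatives $\partial_m$ on $\Ci[[t]]$ are defined by
\[
f(t+\varepsilon)=\sum_{m\geq0}(\partial_mf)\,\varepsilon^m .
\]
They preserve $\TT$, commute with twisting, and satisfy $\partial_m(fg)=\sum_{a+b=m}\partial_af\,\partial_bg$. If $f$ converges on $\Ci$, then $(\partial_mf)(\theta)$ is its $m$-th Taylor coefficient at $\theta$. We fix $n\geq0$ and put
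\[
\bD f=(\partial_0f,\dots,\partial_nf).
\]
List the non-empty subsets as $I_1,\dots,I_{2^r-1}$ in order of non-decreasing cardinality, and put
\[
f_0=\Omega,\qquad f_l=L_{I_l}\quad(1\leq l<2^r).
\]

\begin{Proposition}\label{reduction}
Suppose that the entries of $\bD f_0,\dots,\bD f_{2^r-1}$ are algebraically independent over $\Kb(t)$. Then the Taylor coefficients at $\theta$ of order at most $n$ of $\Omega$ and of the $\cL_I$ $(I\neq\emptyset)$ are algebraically independent over $\Kb$.
\end{Proposition}

\begin{proof}
As in \cite{Pap,Chang}, we apply Theorem \ref{ABP} to monomials. Let $z_1,\dots,z_\ell$ be the series $\partial_mf_l$, ordered lexicographically by $(l,m)$. Give $\partial_m\Omega$ weight $1$ and $\partial_mL_I$ weight $\operatorname{wt}(I)$. By \eqref{eqOmega} and \eqref{eqL},
\[
\Omega^{(-1)}=(t-\theta)\Omega,\qquad
L_I^{(-1)}=L_I+(t-\theta)^{s_j}u_j^{(-1)}\,\Omega^{s_j}L_{I\setminus\{j\}} .
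\]
Applying $\partial_m$, we obtain
\[
z_\nu^{(-1)}=\lambda_\nu z_\nu+P_\nu(z_1,\dots,z_{\nu-1}),
\]
where $\lambda_\nu\in\{1,t-\theta\}$ and $P_\nu$ is a polynomial over $\Kb[t]$, homogeneous of the same weight as $z_\nu$.

Given $W$, let $\psi$ be the vector of all monomials in the $z_\nu$ of weight at most $W$, ordered lexicographically with $z_\ell>\dots>z_1$. Then $\psi^{(-1)}=\Phi\psi$, where $\Phi$ is a triangular matrix over $\Kb[t]$ with powers of $t-\theta$ on the diagonal. The entries of $\psi$ are linearly independent over $\Kb[t]$ by assumption. By Theorem \ref{ABP}, those of $\psi(\theta)$ are linearly independent over $\Kb$. As $W$ is arbitrary, the $\ell$ values $z_\nu(\theta)$ are algebraically independent. They are polynomials in the $\ell$ Taylor coefficients of the statement, which are therefore independent too.
\end{proof}

We shall check the hypothesis of the proposition by means of the following lemma.

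\begin{Lemma}\label{density}
Let $f,w\in\Ci[[t]]$ with $w\neq0$. If $P\in\Ci((t))[X_0,\dots,X_n]$ vanishes at $\bD(f+wx)$ for every $x\in\cO$, then $P=0$.
\end{Lemma}

\begin{proof}
Let $Q>n$ be a power of $p$. Since $(t+\varepsilon)^Q=t^Q+\varepsilon^Q$, the map $\bD$ is linear over $\Fq[t^Q]$. Hence
\[
P\Bigl(\bD f+\sum_{j=0}^n x_j\,\bD(wt^j)\Bigr)=0
\]
for all $x_0,\dots,x_n$ in the infinite set $\Fq[t^Q]$, and so identically in $x_0,\dots,x_n$. The matrix $(\partial_m(wt^j))_{m,j}$ is the product of the lower triangular matrix $(\partial_{m-a}w)_{m,a}$ and the upper triangular matrix $(\partial_at^j)_{a,j}$, so its determinant is $w^{n+1}\neq0$. Thus the substitution above is invertible, and $P=0$.
\end{proof}

\section{Galois conjugates of $\Omega$ and of the series of depth one}\label{s:depthone}

Our goal here is Proposition \ref{depthone}, which allows us to move one $L_i$ without moving $\Omega$ or the other $L_j$.

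Let $k\subset\Kb$ be a finite extension of $K$ with $u_1,\dots,u_r\in k[t]$. Comparing coefficients in \eqref{eqOmega} and \eqref{eqL}, we see inductively that each coefficient of $\Omega$ or $L_I$ is a root of a polynomial $X^q+aX+b$ over $k^{\sep}$ with $a\neq0$. So these series lie in $k^{\sep}[[t]]$, and in the same way $\Omega\in K^{\sep}[[t]]$.

The group $G=\Gal(k^{\sep}/k)$ acts coefficientwise on the field $k^{\sep}((t))$, with fixed field $k((t))$. This action commutes with $f\mapsto f^{(1)}$ and with $\bD$. For $g\in G$, equation \eqref{eqOmega} shows that $g\Omega/\Omega$ is invariant under twisting. Call it $\chi(g)$. Since
\begin{equation}\label{eqLi}
L_i-L_i^{(1)}=\Omega^{s_i}u_i,
\end{equation}
the series $gL_i-\chi(g)^{s_i}L_i$ is invariant under twisting as well. Therefore
\begin{equation}\label{action}
g\Omega=\chi(g)\,\Omega,\qquad gL_i=\chi(g)^{s_i}L_i+b_i(g),
\end{equation}
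where $\chi\colon G\to\cO^\times$ is a continuous homomorphism and $b_i(g)\in\cO$. Put $N=\ker\chi$.

The first lemma is classical \cite{Carlitz,Hayes}. We include its proof.

\begin{Lemma}\label{cyclotomic}
The group $\chi(G)$ contains $U=1+t^\kappa\cO$ for some $\kappa\geq1$.
\end{Lemma}

\begin{proof}
The character $\chi$ is already defined on $\Gal(K^{\sep}/K)$, in which the image of $G$ is closed and of finite index. As closed subgroups of finite index are open, it suffices to show that $\chi$ maps $\Gal(K^{\sep}/K)$ onto $\cO^\times$.

The series $\omega=1/((t-\theta)\Omega)=\sum\xi_mt^m$ satisfies $\omega^{(1)}=(t-\theta)\omega$. That is, $\xi_0^{q-1}=-\theta$ and $\xi_m^q+\theta\xi_m=\xi_{m-1}$. If $v$ is a valuation of $\Kb$ with $v(\theta)=1$, induction gives $v(\xi_m)=1/(q^m(q-1))$. So $\xi_m$ has at least $q^m(q-1)=\#(\cO/t^{m+1})^\times$ conjugates over $K$. Since $g\omega=\chi(g)^{-1}\omega$, the conjugate $g\xi_m$ depends only on $\chi(g)$ modulo $t^{m+1}$. Hence $\chi$ is surjective modulo every $t^{m+1}$, and it is surjective by compactness.
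\end{proof}

In the next proof, the first step is the usual argument behind Sah's lemma. The second is modelled on proofs of the Tate conjecture for $t$-motives (cf.\ \cite{Tamagawa}).

\begin{Lemma}\label{nonzero}
If $L_i(\theta)\notin K$, then $b_i(g)\neq0$ for some $g\in N$.
\end{Lemma}

\begin{proof}
We drop the subscript $i$, assume that $N$ fixes $L$, and show that $L(\theta)\in K$.

By Lemma \ref{cyclotomic} there is $h\in G$ with $a:=\chi(h)^s\neq1$. As $G/N$ is abelian, every $g\in G$ satisfies $ghL=hgL$, so $g(hL-L)=\chi(g)^s(hL-L)$ by \eqref{action}. Hence
\[
f:=\frac{hL-L}{(a-1)\Omega^s}=\Omega^{-s}\Bigl(L+\frac{b(h)}{a-1}\Bigr)
\]
is fixed by $G$, that is, $f\in k((t))$. By \eqref{eqOmega} and \eqref{eqLi},
\begin{equation}\label{eqf}
f^{(1)}=(t-\theta^q)^s(f-u).
\end{equation}

For a place $v$ of $k$, let $C_v$ be the maximum of $1$ and the $v$-adic absolute values of the coefficients of $(t-\theta^q)^s$ and $(t-\theta^q)^su$. Then $C_v=1$ for almost all $v$. If $y$ were the first coefficient of $f$ with $|y|_v>C_v$, then \eqref{eqf} would give $|y|_v^q\leq C_v|y|_v<|y|_v^2$, which is impossible. So all coefficients of $f$ lie in one Riemann-Roch space of $k$. This space has finite dimension over $\Fq$, and hence $f$ belongs to the subring $k\otimes_{\Fq}\Fq((t))$ of $k((t))$.

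Choose an $\Fq(t)$-linear projection $\operatorname{pr}$ of $\Fq((t))$ onto $\Fq(t)$. The map $1\otimes\operatorname{pr}$ is $k[t]$-linear, fixes $k[t]$, and commutes with $f\mapsto f^{(1)}$. Applying it to \eqref{eqf} and clearing denominators, we find $F\in k[t]$ and $\mu\in\Fq[t]\setminus\{0\}$ with
\[
F^{(1)}=(t-\theta^q)^s(F-\mu u).
\]
Setting $t=\theta^q$ gives $F(\theta)^q=0$. The same equation, together with \eqref{eqOmega} and \eqref{eqLi}, shows that $\mu L-\Omega^sF\in\TT$ is invariant under twisting, so it lies in $\Fq[t]$. Setting $t=\theta$ gives $\mu(\theta)L(\theta)\in A$, as required.
\end{proof}

To separate the different $L_i$, we use the ring $\cO^r$. Put $\delta(a)=(a^{s_1},\dots,a^{s_r})$, and let $B\subset\cO^r$ be the subring generated by $\delta(U)$.

\begin{Lemma}\label{separate}
Suppose that $s_1,\dots,s_r$ are distinct and prime to $p$. Then for each $i$, some element of $B$ is non-zero in the $i$-th coordinate and zero in all the others.
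\end{Lemma}

\begin{proof}
By taking a product, it suffices to find for each $j\neq i$ an element of $B$ that vanishes in the $j$-th coordinate but not in the $i$-th. By Hensel's lemma, $a\mapsto a^{s_j}$ is a bijection of $U$. For $x\in t^\kappa\cO$ put $\delta_x=\delta((1+x)^{1/s_j})$. Its $j$-th coordinate is $1+x$, and its $i$-th coordinate is $\phi(x)=(1+x)^{s_i/s_j}$. So
\[
\delta_{x+y}-\delta_x-\delta_y+\delta_0\in B
\]
has $j$-th coordinate $0$. Suppose that its $i$-th coordinate vanishes for all $x,y\in t^\kappa\cO$. Dividing by $y$ and letting $y\to0$ gives $\phi'(x)=\phi'(0)$, that is,
\[
\frac{s_i}{s_j}\cdot\frac{\phi(x)}{1+x}=\frac{s_i}{s_j}.
\]
As $p\nmid s_i$, this implies $(1+x)^{s_i}=(1+x)^{s_j}$, which is false for $x=t^\kappa$.
\end{proof}

\begin{definition}
For $I\neq\emptyset$, let $T_I$ be the set of $x\in\cO$ for which some $g\in N$ satisfies
\[
gL_I=L_I+x,\qquad gL_J=L_J\quad\text{for all $J\neq I$ with $\#J\leq\#I$}.
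\]
\end{definition}

\begin{Proposition}\label{depthone}
Suppose that $s_1,\dots,s_r$ are distinct and prime to $p$. If $L_i(\theta)\notin K$, then $T_{\{i\}}$ contains a non-zero ideal of $\cO$.
\end{Proposition}

\begin{proof}
By \eqref{action}, $b=(b_1,\dots,b_r)$ restricts to a homomorphism $N\to\cO^r$, and
\[
b(h^{-1}gh)=\delta(\chi(h))\,b(g)\qquad(g\in N,\ h\in G).
\]
So $b(N)$ is a $B$-module by Lemma \ref{cyclotomic}. By Lemmas \ref{nonzero} and \ref{separate}, it contains a vector whose $i$-th coordinate $c$ is non-zero and whose other coordinates vanish. Multiplying by $\delta(a)-1$, we get $(a^{s_i}-1)c\in T_{\{i\}}$ for all $a\in U$. Since $p\nmid s_i$, these elements fill the ideal $ct^\kappa\cO$.
\end{proof}

\section{Taylor coefficients in arbitrary depth}\label{s:general}

We now extend Proposition \ref{depthone} to every $T_I$ by taking commutators, and deduce the main result.

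\subsection{A simple example}
The mechanism is already visible in depth two.

\begin{example}
Let $r=2$, and let $g,h\in N$ realize $x\in T_{\{1\}}$ and $y\in T_{\{2\}}$. The series $L=L_{\{1,2\}}$ satisfies $L-L^{(1)}=L_1^{(1)}\Omega^{s_2}u_2$. Hence $gL=L+xL_2+c$ and $hL=L+c'$ with $c,c'\in\cO$, and so $hgL=ghL+xy$. The commutator $(gh)^{-1}hg$ therefore fixes $\Omega$, $L_1$ and $L_2$, and adds $xy$ to $L$.
\end{example}

\subsection{Independence of the series}

\begin{Lemma}\label{commutator}
Let $\#I\geq2$, $i=\min I$ and $I'=I\setminus\{i\}$. If $x\in T_{\{i\}}$ and $y\in T_{I'}$, then $xy\in T_I$.
\end{Lemma}

\begin{proof}
Let $\cR$ be the associative $k^{\sep}[[t]]$-algebra with basis $(e_J)_{J\subset\{1,\dots,r\}}$, where $e_Je_{J'}=e_{J\cup J'}$ if every element of $J$ is smaller than every element of $J'$, and $e_Je_{J'}=0$ otherwise. Its unit is $e_\emptyset$. Let $\cR_d$ be the span of the $e_J$ with $\#J\geq d$. Then $\cR_d\cR_{d'}\subset\cR_{d+d'}$, and $1+\cR_1$ is a group. Twisting and $G$ act on $\cR$ coefficientwise. For $\bL=\sum_JL_Je_J$, the equations \eqref{eqL} read
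\[
\bL=\bL^{(1)}\Bigl(1+\sum_{j=1}^r\Omega^{s_j}u_j\,e_{\{j\}}\Bigr).
\]
For $g\in N$, the element $g\bL$ satisfies the same equation. So $c(g)=(g\bL)\bL^{-1}$ is invariant under twisting, and its coefficients lie in $\cO$. It follows that $c(gh)=c(h)c(g)$, so $c(N)$ is a group. Moreover, $z\in T_J$ if and only if some element of $c(N)$ is congruent to $1+ze_J$ modulo $\cR_{\#J+1}$.

Put $d=\#I$, and choose $\gamma,\eta\in c(N)$ with $\gamma\equiv1+xe_{\{i\}}$ modulo $\cR_2$ and $\eta\equiv1+ye_{I'}$ modulo $\cR_d$. Since $e_{\{i\}}e_{I'}=e_I$ and $e_{I'}e_{\{i\}}=0$, we have
\[
\gamma\eta-\eta\gamma=(\gamma-1)(\eta-1)-(\eta-1)(\gamma-1)\equiv xy\,e_I\pmod{\cR_{d+1}}.
\]
Therefore $\gamma\eta\gamma^{-1}\eta^{-1}\equiv1+xy\,e_I$ modulo $\cR_{d+1}$.
\end{proof}

\begin{Theorem}\label{functions}
Suppose that $s_1,\dots,s_r$ are distinct and prime to $p$, and that $L_i(\theta)\notin K$ for all $i$. Then the entries of $\bD f_0,\dots,\bD f_{2^r-1}$ are algebraically independent over $\Kb(t)$.
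\end{Theorem}

\begin{proof}
By Proposition \ref{depthone}, Lemma \ref{commutator} and induction on $\#I$, every $T_I$ contains a non-zero ideal of $\cO$. So for each $l\geq1$ there is $w\neq0$ such that every element of $f_l+w\cO$ equals $gf_l$ for some $g\in G$ fixing $f_0,\dots,f_{l-1}$. By Lemma \ref{cyclotomic}, the same is true for $l=0$ with $w=t^\kappa\Omega$.

Such a $g$ fixes the field $E_l=k(t)(\bD f_0,\dots,\bD f_{l-1})$ pointwise. Thus a polynomial over $E_l$ that vanishes at $\bD f_l$ vanishes on $\bD(f_l+w\cO)$, and it is zero by Lemma \ref{density}. As this holds for every $l$, the entries are algebraically independent over $k(t)$, and hence over its algebraic extension $\Kb(t)$.
\end{proof}

\subsection{Transcendence results and a remark}
Recall that $u_i\in\Kb[t]$ and $\|u_i\|<q^{s_iq/(q-1)}$.

\begin{Theorem}\label{main}
Let $s_1,\dots,s_r$ be distinct and prime to $p$, and let $n\geq0$.
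\begin{enumerate}
\item The $(n+1)2^r$ Taylor coefficients at $\theta$ of order at most $n$ of $\Omega$ and of the $\cL_I$ $(I\neq\emptyset)$ are algebraically independent over $\Kb$ if and only if
\begin{equation}\label{condition}
\cL_i(\theta)\notin K\tilde\pi^{s_i}\qquad(1\leq i\leq r).
\end{equation}
\item Suppose also that no $s_i$ is divisible by $q-1$. Then \eqref{condition} holds whenever $u_i\in K[t]$ and $\cL_i(\theta)\neq0$ for all $i$. In particular, the Taylor coefficients at $\theta$ of order at most $n$ of $\Omega$ and of the $\zeta_A^{\mathrm{AT}}(\bs_I)$ $(I\neq\emptyset)$ are algebraically independent over $\Kb$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Condition \eqref{condition} says that $L_i(\theta)=\Omega(\theta)^{s_i}\cL_i(\theta)$ is not in $K$, so it is necessary. It is sufficient by Theorem \ref{functions} and Proposition \ref{reduction}.

(2) Here $\cL_i(\theta)\in K_\infty^\times$, so $|\cL_i(\theta)|\in q^{\mathbb{Z}}$. On the other hand, $|\tilde\pi^{s_i}|=q^{s_iq/(q-1)}\notin q^{\mathbb{Z}}$. This gives \eqref{condition}. For $u_i=H_{s_i-1}$ we have $\cL_i(\theta)\neq0$ by \eqref{eqAT}, because $|\zeta_A(s_i)|=1$.
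\end{proof}

If we keep only the values of the $\cL_I$, then the $s_i$ may be divisible by $p$. This is the companion result \cite[Theorem 5.19]{Mat}, again with the hypothesis \eqref{condition}.

\begin{Theorem}
Suppose that $s_i/s_j\notin p^{\mathbb{Z}}$ for $i\neq j$, and that \eqref{condition} holds. Then $\alpha_0,\dots,\alpha_n$ and the values $\cL_I(\theta)$ $(I\neq\emptyset)$ are algebraically independent over $\Kb$.
\end{Theorem}

\begin{proof}
Write $s_i=p^{m_i}s_i'$ with $p\nmid s_i'$, so that the $s_i'$ are distinct. The ring endomorphism $(x_i)\mapsto(x_i^{p^{m_i}})$ of $\cO^r$ carries the ring $B$ formed with $(s_i')$ onto the one formed with $(s_i)$. Hence the conclusion of Lemma \ref{separate} still holds, and the proof of Proposition \ref{depthone} shows that $T_{\{i\}}$ is infinite. By Lemma \ref{commutator}, every $T_I$ is infinite.

So for $l\geq1$, the series $f_l$ has infinitely many images under automorphisms fixing $k(t)(\bD\Omega,f_1,\dots,f_{l-1})$, and it is transcendental over this field. The entries of $\bD\Omega$ are independent over $k(t)$ by Lemmas \ref{cyclotomic} and \ref{density}. Finally, the proof of Proposition \ref{reduction} applies to the family $\bD\Omega,f_1,\dots,f_{2^r-1}$, because its difference equations involve no other series.
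\end{proof}

\begin{Remark}\label{counter}
Condition \eqref{condition} is the one used in depth one in \cite{CY} and \cite[\S4]{Mishiba}. For $u_i\in\Kb[t]$, it does not follow from $(q-1)\nmid s_i$ and $\cL_i(\theta)\neq0$. Take $q>2$, $r=1$, $s_1=1$ and $u_1=(-\theta)^{1/(q-1)}$, a torsion point of the Carlitz module. The product
\[
\Pi=u_1(t-\theta)\Omega=\prod_{i\geq0}\Bigl(1-\frac{t}{\theta^{q^i}}\Bigr)
\]
satisfies $\Pi-\Pi^{(1)}=t\,\Omega u_1$ and $\Pi^{(m)}\to1$. Summing the twists gives $tL_1=\Pi-1$. Hence $\cL_1(\theta)=-\tilde\pi/\theta\neq0$. All hypotheses of \cite[Theorem 5.18 (1)]{Mat} are satisfied, yet $\alpha_0\,\cL_1(\theta)=-1/\theta$. The assertion of \cite{Mat} on Anderson-Thakur series is not affected.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{ABP} G.~W. Anderson, W.~D. Brownawell and M.~A. Papanikolas, \emph{Determination of the algebraic relations among special $\Gamma$-values in positive characteristic}, Ann. of Math. (2) \textbf{160} (2004), 237--313.

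\bibitem{AT90} G.~W. Anderson and D.~S. Thakur, \emph{Tensor powers of the Carlitz module and zeta values}, Ann. of Math. (2) \textbf{132} (1990), 159--191.

\bibitem{AT09} G.~W. Anderson and D.~S. Thakur, \emph{Multizeta values for $\mathbb{F}_q[t]$, their period interpretation, and relations between them}, Int. Math. Res. Not. IMRN (2009), no.~11, 2038--2055.

\bibitem{Carlitz} L.~Carlitz, \emph{A class of polynomials}, Trans. Amer. Math. Soc. \textbf{43} (1938), 167--182.

\bibitem{Chang} C.-Y. Chang, \emph{Linear independence of monomials of multizeta values in positive characteristic}, Compos. Math. \textbf{150} (2014), 1789--1808.

\bibitem{CGM} C.-Y. Chang, N.~Green and Y.~Mishiba, \emph{Taylor coefficients of Anderson-Thakur series and explicit formulae}, Math. Ann. \textbf{379} (2021), 1425--1474.

\bibitem{CP} C.-Y. Chang and M.~A. Papanikolas, \emph{Algebraic independence of periods and logarithms of Drinfeld modules}, J. Amer. Math. Soc. \textbf{25} (2012), 123--150.

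\bibitem{CY} C.-Y. Chang and J.~Yu, \emph{Determination of algebraic relations among special zeta values in positive characteristic}, Adv. Math. \textbf{216} (2007), 321--345.

\bibitem{HM} R.~Harada and D.~Matsuzuki, \emph{Hyperderivatives of the deformation series associated with arithmetic gamma values and characteristic $p$ multiple zeta values}, arXiv:2408.10730.

\bibitem{Hayes} D.~R. Hayes, \emph{Explicit class field theory for rational function fields}, Trans. Amer. Math. Soc. \textbf{189} (1974), 77--91.

\bibitem{Mat} D.~Matsuzuki, \emph{On algebraic independence of Taylor coefficients of certain Anderson-Thakur series}, arXiv:2404.16427. References are to the version of April 2024.

\bibitem{Mau18} A.~Maurischat, \emph{Prolongations of $t$-motives and algebraic independence of periods}, Doc. Math. \textbf{23} (2018), 815--838.

\bibitem{MauThin} A.~Maurischat, \emph{Anderson $t$-modules with thin $t$-adic Galois representations}, arXiv:1907.05144.

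\bibitem{MN} A.~Maurischat and C.~Namoijam, \emph{Algebraic independence of periods of Anderson modules and their hyperderivatives}, arXiv:2609.24699.

\bibitem{Mishiba} Y.~Mishiba, \emph{On algebraic independence of certain multizeta values in characteristic $p$}, J. Number Theory \textbf{173} (2017), 512--528.

\bibitem{Pap} M.~A. Papanikolas, \emph{Tannakian duality for Anderson-Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. \textbf{171} (2008), 123--174.

\bibitem{Pink} R.~Pink, \emph{Kummer theory for Drinfeld modules}, arXiv:1202.4732.

\bibitem{Ribet} K.~A. Ribet, \emph{Kummer theory on extensions of abelian varieties by tori}, Duke Math. J. \textbf{46} (1979), 745--761.

\bibitem{Tamagawa} A.~Tamagawa, \emph{The Tate conjecture and the semisimplicity conjecture for $t$-modules}, RIMS K\^oky\^uroku \textbf{925} (1995), 89--94.

\bibitem{Thakur} D.~S. Thakur, \emph{Function field arithmetic}, World Scientific, River Edge, NJ, 2004.

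\end{thebibliography}

\end{document}
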